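\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\graph}{\mathcal{G}}
\newcommand{\cl}{\mathcal{C}}

\title{The Complexity of Finding Area-Universal Rectangular Layouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A subdivision of a rectangle into rectangles is \emph{area-universal} if its rectangles can be given arbitrary positive areas without changing the way they touch. Eppstein, Mumford, Speckmann, and Verbeek showed how to find an area-universal layout with a prescribed $n$-vertex dual graph in time $2^{O(K^2)}n^{O(1)}$, where $K$ counts the vertices of degree four in a minimal separation component of the graph. They asked whether there are faster algorithms and whether the problem is NP-complete. We answer both questions. The problem is NP-complete, even for graphs of bounded degree. It can be solved in time $2^{O(\sqrt n)}$, which is optimal under the Exponential Time Hypothesis. It can also be solved in time $2^{O(\sqrt K\log K)}n^{O(1)}$, which under the same hypothesis is optimal up to the factor $\log K$ in the exponent.
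\end{abstract}

\section{Introduction}

{\bf Motivation.} A rectangular cartogram~\cite{Raisz} draws each region of a map as a rectangle whose area shows a quantity such as population. The rectangles should touch in the same way as the regions, so their \emph{dual graph} is prescribed. When several quantities are to be compared, one would like to use the same arrangement of rectangles for all of them. The same wish arises in floorplanning, where the adjacencies of rooms or circuit modules may be known before their sizes. A layout that accommodates every choice of areas is called \emph{area-universal}.

Wimer, Koren, and Cederbaum~\cite{WKC} showed that any layout can be adjusted to any areas if its adjacencies are allowed to change. Eppstein, Mumford, Speckmann, and Verbeek~\cite{EMSV} determined when they never have to change: the area-universal layouts are exactly the \emph{one-sided} ones, in which each maximal segment is a full side of some rectangle. It is therefore easy to test a given layout. However, a graph can be dual to exponentially many layouts, and the designer has to find a one-sided one among them.

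For this task Eppstein et al.\ gave an algorithm with running time $2^{O(K^2)}n^{O(1)}$. Here $n$ is the number of rectangles, and $K$ is the largest number of degree-four vertices in one of the pieces left after cutting the graph along its separating four-cycles (see Section~\ref{sec:prelim}). They suggested that $2^{O(K\log K)}n^{O(1)}$ might be attainable, and asked for a faster algorithm or a proof of NP-completeness.

Several special cases have been solved since. Felsner, Nathenson, and T\'oth~\cite{FNT} recognize in quadratic time the duals of layouts that are both one-sided and sliceable. Kumar and Shekhawat~\cite{KS} describe a class of graphs for which area-universal layouts can be built in polynomial time, and Suthar, Raveena, and Shekhawat~\cite{SRS} treat outerplanar graphs. A preprint of Wang~\cite{Wang} announces a polynomial algorithm for all graphs, but the later papers~\cite{FNT,SRS} regard the general problem as unsolved.

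\smallskip\noindent
{\bf Results.} We prove that it is NP-complete to decide whether a graph is dual to an area-universal layout (Theorem~\ref{thm:hard}). This holds for graphs of bounded degree, whether or not the corner rectangles are prescribed. In particular, the claim of~\cite{Wang} cannot hold unless $\mathrm{P}=\mathrm{NP}$. In Section~\ref{sec:quad} we construct graphs whose one-sided layouts encode constrained orientations of a quadrangulation, and in Section~\ref{sec:hard} we use these orientations to encode satisfiability. Under the Exponential Time Hypothesis (ETH), the reduction excludes the running times $2^{o(\sqrt n)}$ and $2^{o(\sqrt K)}n^{O(1)}$.

Section~\ref{sec:alg} gives two algorithms. The first is a direct application of planar separators and takes time $2^{O(\sqrt n)}$ (Theorem~\ref{thm:n}), which matches the first lower bound. The second takes time $2^{O(\sqrt K\log K)}n^{O(1)}$ (Theorem~\ref{thm:K}). It improves both the bound proved in~\cite{EMSV} and the bound suggested there, and it comes within a factor $\log K$ in the exponent of the second lower bound. We do not know how to remove that factor.

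\section{Preliminaries}\label{sec:prelim}

We use the terminology of~\cite{EMSV}. A \emph{layout} divides a bounding rectangle into finitely many rectangles, no four of which share a point. Its \emph{dual graph} $\graph$ joins two rectangles when they share a boundary piece of positive length, and the layout is a \emph{rectangular dual} of $\graph$. A plane graph with a rectangular dual is \emph{proper}. We write $n$ for its number of vertices.

Adding a cycle of four \emph{external} vertices, one for each side of the bounding rectangle, gives an \emph{extended graph} $E(\graph)$. Vertices and edges that are not on this cycle are \emph{inner}. The extended graphs are exactly the simple plane graphs with an outer four-cycle, at least one inner vertex, triangular inner faces, and no separating triangle~\cite{KK}. A proper graph has $O(n^4)$ extended graphs, which correspond to its \emph{corner assignments}. A layout \emph{colors} each inner edge of $E(\graph)$ according to whether the contact it represents is horizontal or vertical. The layout is area-universal if every assignment of positive areas is realized by a layout with the same extended graph and the same colors.

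A separating four-cycle is \emph{nontrivial} if it encloses at least two vertices. Cutting along it gives two extended graphs: the cycle with its interior, and the graph in which the interior is replaced by one vertex. Repeating this for as long as possible gives the \emph{minimal separation components}. The parameter $K$ is the largest number of degree-four vertices in one of them. If no corner assignment is prescribed, we take the maximum over all corner assignments. We need three known facts.

\begin{itemize}\itemsep0pt
\item[(F1)] A layout is area-universal if and only if it is one-sided~\cite{EMSV}.
\item[(F2)] An extended graph has a one-sided layout if and only if each of its minimal separation components has one. The components can be found, and their layouts combined, in polynomial time~\cite{EMSV}.
\item[(F3)] If an extended graph has no nontrivial separating four-cycle, then any two of its layouts are connected by a sequence of its layouts in which each step recolors either one edge or the four edges at an inner vertex of degree four~\cite{Fusy,EMSV}.
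\end{itemize}

It will be useful to describe layouts by their angles. Four inner faces of $E(\graph)$ contain an edge of the outer cycle. We call the other inner faces \emph{junctions}, since they represent the T-junctions of a layout. A \emph{labeling} assigns each junction to one of its three vertices, subject to two rules:
\begin{itemize}\itemsep0pt
\item[(L1)] a junction with an external vertex is assigned to that vertex;
\item[(L2)] each inner vertex lies on exactly four inner faces that are not assigned to it.
\end{itemize}
The angle of a face at a vertex $v$ is \emph{flat} if the face is assigned to $v$, and is a \emph{corner} otherwise. A layout gives a labeling by assigning each T-junction to the region that has an angle of $180^\circ$ there. Conversely, every labeling comes from a layout, which can be computed in polynomial time. This follows from Fusy's bijection between orientations of the angular graph and regular edge labelings~\cite{Fusy}, together with the construction of Kant and He~\cite{KH}. The latter paper also shows how to find some layout of a given extended graph in linear time.

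An edge $uv$ is a \emph{conflict} of a labeling if one of its two faces is assigned to $u$ and the other to $v$. The next lemma restates the criterion of~\cite{EMSV} in these terms.

\begin{lemma}\label{lem:conflict}
A layout is one-sided if and only if its labeling has no conflict.
\end{lemma}
\begin{proof}
A maximal segment fails to be a side of a rectangle exactly when other segments end in its interior from both sides. This happens exactly when two consecutive T-junctions in its interior have their flat angles on opposite sides. The contact between two such junctions is a conflict, and every conflict has this form.
\end{proof}

\section{Layouts from quadrangulations}\label{sec:quad}

An inner vertex of degree four has no flat angle. Suppose that both faces at an edge $uv$ have such a vertex as their third vertex. Then a labeling without conflicts assigns both faces to $u$ or both to $v$, and so it orients the edge. We build graphs in which most of the labeling is described by orientations of this kind.

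\subsection{Marked quadrangulations}

A \emph{quadrangulation} $Q$ is a simple plane graph in which every face is bounded by a four-cycle. It is bipartite. We call the vertices of its outer face external. A \emph{marked quadrangulation} has in addition a set of \emph{marked} inner faces. In each of them one pair of opposite vertices is chosen as its \emph{diagonal}. We require that
\begin{itemize}\itemsep0pt
\item[(M1)] no marked face has an external vertex, and no two marked faces share an edge;
\item[(M2)] the ends of each diagonal have exactly two common neighbors in $Q$;
\item[(M3)] no three diagonals form a triangle.
\end{itemize}
The ends of a diagonal then lie on only one common face. Indeed, by (M2) a second face would have the same bounding cycle, so $Q$ would be a four-cycle, contrary to (M1).

Form a graph $T(Q)$ by drawing the diagonal in each marked face, and by placing in each unmarked inner face a new vertex, its \emph{center}, adjacent to the four vertices of the face.

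\begin{lemma}\label{lem:proper}
$T(Q)$ is an extended graph.
\end{lemma}
\begin{proof}
The graph is simple, and its inner faces are triangles. We show that every triangle bounds a face. Centers are pairwise nonadjacent, and no center is adjacent to both ends of a diagonal. So a triangle through a center uses an edge of the surrounding face of $Q$, and bounds a face. Any other triangle contains one or three diagonals, since $Q$ is bipartite. In the first case it bounds a face by (M2), and the second case is excluded by (M3).
\end{proof}

An orientation of the inner edges of $Q$ is \emph{good} if
\begin{itemize}\itemsep0pt
\item[(G1)] every inner vertex has outdegree two and every external vertex has outdegree zero;
\item[(G2)] in each marked face, at least one end of the diagonal is a \emph{source of the face}, meaning that both of its edges on that face point away from it.
\end{itemize}
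Orientations satisfying (G1) are the well-known 2-orientations, which describe contact systems of horizontal and vertical segments~\cite{FOP,FO}. This suggests a picture for the next lemma. The vertices of $Q$ are thin bars, and the centers are the rooms between them. A marked face has no room, so one of the two bars on its diagonal has to expand and fill the space.

\begin{lemma}\label{lem:good}
$T(Q)$ has a one-sided layout if and only if $Q$ has a good orientation.
\end{lemma}
\begin{proof}
Take a labeling without conflicts. No face is assigned to a center. Each inner edge of $Q$ lies on one or two triangles that contain a center, and if there are two, they are assigned to the same end of the edge. Direct the edge toward the end that receives these triangles. By (L1), external vertices have outdegree zero. If an edge is on no marked face, its two triangles give two corners to its tail and none to its head.

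The remaining angles at inner vertices of $Q$ lie in groups of six triangles, one group for each marked face $uxvy$ with diagonal $uv$. The group consists of $uvx$, $uvy$, and the triangles $t_{ux},t_{uy},t_{vx},t_{vy}$ across the four edges of the face. By (M1) the groups are disjoint.

The diagonal is not a conflict. Up to exchanging $u$ with $v$, or $x$ with $y$, this leaves three ways to assign $uvx$ and $uvy$. The table shows the further assignments that each of them forces, and the number of corners that each vertex receives from the group. Here $\varepsilon_x$ is $1$ if $t_{vx}$ is assigned to $v$ and $0$ otherwise, and $\varepsilon_y$ is defined in the same way from $t_{vy}$.
\[
\begin{array}{cc|l|cccc}
uvx&uvy&\text{forced assignments}&u&v&x&y\\ \hline
u&u&t_{ux},t_{uy}\mapsto u&0&4-\varepsilon_x-\varepsilon_y&2+\varepsilon_x&2+\varepsilon_y\\
u&y&t_{ux}\mapsto u,\quad t_{uy},t_{vy}\mapsto y&2&4-\varepsilon_x&2+\varepsilon_x&0\\
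x&y&t_{ux},t_{vx}\mapsto x,\quad t_{uy},t_{vy}\mapsto y&4&4&0&0
\end{array}
\]
No entry can equal one. The four corners of an inner vertex are therefore a sum of contributions from $\{0,2,3,4\}$, and so no contribution equals three. Hence every $\varepsilon$ occurring in the applicable row is zero, and $v$ is a source of the face. The outdegrees of $u,v,x,y$ within the face are $(0,2,1,1)$, $(1,2,1,0)$, and $(2,2,0,0)$ in the three rows, which is half the number of corners in each case. Thus every inner vertex has outdegree two, and the orientation is good.

Conversely, take a good orientation. Assign each junction that contains a center to the head of its edge in $Q$. In a marked face $uxvy$, name the ends of the diagonal so that $v$ is a source. Assign $uvx$ to the head of $ux$, and $uvy$ to the head of $uy$. Up to exchanging $x$ with $y$, this is a row of the table with $\varepsilon_x=\varepsilon_y=0$. So each inner vertex of $Q$ has twice as many corners as outgoing edges, and (L1) and (L2) hold.

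No face is assigned to a center, and neither $uvx$ nor $uvy$ is assigned to $v$. This excludes conflicts on the edges at centers and on $uv$, $vx$, and $vy$. Each other inner edge has both of its faces assigned to its head. Lemma~\ref{lem:conflict} completes the proof.
\end{proof}

\subsection{Freezing an edge}

One marked face is enough to prescribe the direction of an edge. Let $zv$ be an edge that joins two inner vertices and lies on no marked face, and let $vzab$ and $vza'b'$ be its faces. To \emph{freeze} it in the direction $z\to v$, delete it and add three vertices $u,x,y$ and the seven edges
\[
zu,\quad ux,\quad uy,\quad xv,\quad yv,\quad xa,\quad ya'.
\]
Mark the new face $uxvy$, with diagonal $uv$ (Figure~\ref{fig:freeze}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={inner sep=1.5pt},scale=1.15]
\node (z) at (0,2.4) {$z$}; \node (v) at (0,0) {$v$};
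\node (a) at (-1.6,1.8) {$a$}; \node (b) at (-1.6,.4) {$b$};
\node (c) at (1.6,1.8) {$a'$}; \node (d) at (1.6,.4) {$b'$};
\draw (z)--(a)--(b)--(v)--(d)--(c)--(z);
\draw[->,thick] (z)--(v);
\begin{scope}[xshift=5cm]
\node (z) at (0,2.4) {$z$}; \node (v) at (0,0) {$v$};
\node (a) at (-1.6,1.8) {$a$}; \node (b) at (-1.6,.4) {$b$};
\node (c) at (1.6,1.8) {$a'$}; \node (d) at (1.6,.4) {$b'$};
\node (u) at (0,1.6) {$u$};
\node (x) at (-.7,.9) {$x$}; \node (y) at (.7,.9) {$y$};
\draw (z)--(a)--(b)--(v)--(d)--(c)--(z);
\foreach \p/\q in {z/u,u/x,u/y,x/v,y/v,x/a,y/c} \draw[->,thick] (\p)--(\q);
\draw[dashed] (u)--(v);
\end{scope}
\end{tikzpicture}
\caption{Freezing an edge. The dashed line is the diagonal of the new marked face.}
\label{fig:freeze}
\end{figure}

\begin{lemma}\label{lem:freeze}
Freezing produces a marked quadrangulation $Q'$. The good orientations of $Q'$ correspond one-to-one to the good orientations of $Q$ that contain $z\to v$, and corresponding orientations agree on all common edges.
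\end{lemma}
\begin{proof}
The graph $Q'$ is simple, and its five new faces are four-cycles. Conditions (M1) and (M3) hold because the vertex $u$ and all edges of the new marked face are new. The common neighbors of $u$ and $v$ are $x$ and $y$. The only pairs of old vertices that gain a common neighbor are $\{v,a\}$ and $\{v,a'\}$. These pairs lie on unmarked faces of $Q$, so they are not diagonals. Thus (M2) holds.

In a good orientation of $Q'$, six of the seven new edges have their tail in $\{u,x,y\}$. So $v$ cannot be a source of the new marked face, and $u$ must be one. This forces $z\to u$, and the four remaining new edges leave $x$ and $y$. The new edges therefore add one to the outdegree of $z$ and nothing to that of any other old vertex, just as the edge $z\to v$ does. Conversely, this orientation of the new edges can replace $z\to v$ in any good orientation of~$Q$.
\end{proof}

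\section{NP-completeness}\label{sec:hard}

We first express satisfiability as an orientation problem for a graph drawn on the square grid. We then regard the grid as a quadrangulation and freeze all of its unused edges.

\subsection{Networks}

A \emph{network} is a 4-regular plane multigraph in which some vertices are \emph{locked}. The edges at a locked vertex are divided into two pairs, each consecutive in the cyclic order. An orientation of a graph is \emph{balanced} if indegree equals outdegree at every vertex. An orientation of a network is \emph{valid} if it is balanced and, at each locked vertex, the incoming edges form one of the two pairs.

Planar orientation problems of this type are an established source of hardness; see Abel et al.~\cite{Abel}. We give a direct construction because we need to control the size of a drawing. In a \emph{grid drawing}, vertices are grid points and edges are internally disjoint paths in the square grid.

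\begin{lemma}\label{lem:network}
Given a 3-CNF formula with $m$ clauses, one can construct in polynomial time a network, with a grid drawing of width and height $O(m)$, that has a valid orientation if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
Write $[a,b,c,d]$ for the constraint that exactly two of four literals are true. Replace each clause $a\vee b\vee c$ by
\[
[a,b,w,p]\quad\text{and}\quad[\neg w,c,f,q],
\]
where the variables $w,p,q$ are new for each clause and $f$ is one new variable shared by all clauses. Complementing all variables preserves these constraints, so we may take $f$ to be false. Suitable values of $p$ and $q$ exist exactly when neither $(a,b,w)$ nor $(\neg w,c,f)$ is a constant triple. A value of $w$ with this property exists exactly when $a\vee b\vee c$ is true. So the $2m$ constraints are satisfiable if and only if the formula is.

For each variable draw a \emph{track} of two neighboring horizontal lines. For each of the $8m$ occurrences of a literal draw a vertical line across all tracks, keeping the four lines of each constraint consecutive. Make every crossing a vertex, and complete the network as follows.
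\begin{itemize}\itemsep0pt
\item Before the first vertical line, after the last, and between any two consecutive ones, pinch the two lines of each track together in a locked vertex. Its pairs are its two left edges and its two right edges (Figure~\ref{fig:network}, left).
\item Let the four vertical lines of each constraint end in one unlocked vertex above the tracks and in another one below them.
\item Join the two ends of each horizontal line, using nested arcs that pass above everything else.
\item Lock the vertex where the line of a literal crosses the upper line of the track of its variable. Pair the left edge with the lower edge if the literal is positive, and with the upper edge if it is negative.
\end{itemize}
Apart from the nested arcs, this is an $O(m)\times O(m)$ array of pieces of constant size. The arcs need $O(m)$ further rows and columns. This gives the grid drawing.

Consider a valid orientation, and the two vertices where a vertical line crosses a track. Six edges join these two vertices to the rest of the network, and three of the six point inward. The two edges on the left have the same direction, since they form a pair at a locked vertex. So do the two edges on the right. Hence one of these pairs points inward and the other outward. The track therefore keeps its direction, and by balance at each of the two vertices, so does the vertical line.

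Thus every track and every vertical line has a single direction. Call a variable true if its track points right. The locked crossings say that a vertical line points up exactly when its literal is true. Balance at the ends of the vertical lines says that every constraint holds. Conversely, orienting the lines in this way from a satisfying assignment gives a valid orientation.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.5]
\foreach \s in {1,-1}
  \draw[thick] (-1,\s)--(0,0)--(1,\s)--(3,\s)--(4,0)--(5,\s)--(7,\s)--(8,0)--(9,\s);
\foreach \p in {2,6} {
  \draw[thick] (\p,-3)--(\p,3);
  \foreach \s in {1,-1} \draw[fill=white] (\p,\s) circle (.2);
}
\foreach \p in {0,4,8} \fill (\p,0) circle (.2);
\begin{scope}[xshift=17cm]
\fill[black!15] (0,0) rectangle (1,1);
\draw[black!25] (-3,-3) grid (3,3);
\draw[very thick] (-3,0)--(0,0)--(0,-3);
\draw[very thick] (0,0) rectangle (1,1);
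\draw[very thick] (0,3)--(0,2)--(1,2)--(1,1)--(2,1)--(2,0)--(3,0);
\draw[dashed] (0,0)--(1,1);
\node at (-.45,-.45) {$u$}; \node at (1.45,1.45) {$v$};
\end{scope}
\end{tikzpicture}
\caption{Left: a track crossing two vertical lines, with the locked vertices in black. Right: the marked square that replaces a locked vertex.}
\label{fig:network}
\end{figure}

\subsection{From networks to dual graphs}

\begin{lemma}\label{lem:embed}
Given a network with a grid drawing of width and height $O(m)$, one can construct in polynomial time a marked quadrangulation $Q$ with $O(m^2)$ vertices that has a good orientation if and only if the network has a valid orientation. The inner vertices of $Q$ have bounded degree, and the inner face at each outer edge has two inner vertices.
\end{lemma}
\begin{proof}
Scale the drawing by eight. Consider a locked vertex, and choose coordinates so that it is at the origin and its left and lower edges form a pair. Within $[-3,3]^2$, replace its upper and right edges by the unit square with opposite corners $u=(0,0)$ and $v=(1,1)$, together with the paths
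\[
v,(1,2),(0,2),(0,3)\qquad\text{and}\qquad v,(2,1),(2,0),(3,0).
\]
Mark the square, with diagonal $uv$ (Figure~\ref{fig:network}, right). Doing this at every locked vertex gives a subgraph $H$ of the grid in which all degrees are even.

The two other corners of a marked square have degree two in $H$. So in a balanced orientation of $H$, condition (G2) says that both paths around the square lead from $u$ to $v$, or both from $v$ to $u$. Equivalently, the two other edges at $u$ point inward and the two other edges at $v$ point outward, or the reverse. Hence $H$ has a balanced orientation satisfying (G2) if and only if the network has a valid orientation.

Place $H$ in the interior of a grid with $s\times s$ vertices, where $s=O(m)$ is even. Number the vertices of each side $1,\dots,s$ in clockwise order. Surround the grid by a cycle of four external vertices, one for each side, and join each of them to the vertices $1,3,\dots,s-1$ of its side. Each corner of the grid receives exactly one such edge, and all faces are four-cycles. With the marked squares this is a marked quadrangulation $Q_0$.

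We now orient the inner edges of $Q_0$ outside $H$. Direct the edges at external vertices toward those vertices. On each side, direct the edge from vertex $2i$ to vertex $2i+1$ for $1\le i<s/2$. Each boundary vertex of the grid now has one outgoing edge and two undirected edges. The undirected edges outside $H$ form a graph with even degrees, and we give them a balanced orientation. Every grid vertex $w$ then has $2-\deg_H(w)/2$ outgoing edges outside $H$. An extension of this orientation to $H$ therefore satisfies (G1) exactly when it is balanced on $H$.

Freeze all grid edges outside $H$ in the chosen directions, one after another, and call the result $Q$. This is allowed, because none of these edges lies on a marked square, and the marked faces created along the way have only new edges. The directions of the edges at external vertices are forced by (G1). The equivalence now follows from Lemma~\ref{lem:freeze}.

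When freezing an edge, draw the new vertex $u$ on it, and draw $x$ and $y$ in its two faces. Then every unmarked face stays within one face of $Q_0$. Each face of $Q_0$ takes part in at most four freezing operations and so receives a bounded number of edges. This proves the bounds on size and degree. Finally, the inner face at an outer edge has two inner vertices in $Q_0$. If such a face $vzab$ is affected by freezing, then $ab$ is its outer edge, and the face $xvba$ takes its place.
\end{proof}

ETH implies that 3-CNF formulas with $m$ clauses cannot be decided in time $2^{o(m)}$~\cite{IPZ}.

\begin{theorem}\label{thm:hard}
It is NP-complete to decide whether a proper graph has an area-universal rectangular dual. This holds for graphs of bounded degree, with or without a prescribed corner assignment. Unless ETH fails, the problem cannot be solved in time $2^{o(\sqrt n)}$ or in time $2^{o(\sqrt K)}n^{O(1)}$.
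\end{theorem}
\begin{proof}
By (F1) and Lemma~\ref{lem:conflict}, an extended graph with a labeling that has no conflict is a certificate. So the problem is in NP.

Given a formula with $m$ clauses, construct $Q$ by Lemmas~\ref{lem:network} and~\ref{lem:embed}, and let $\graph$ be $T(Q)$ without its external vertices. By Lemma~\ref{lem:proper}, $\graph$ is proper. It has bounded degree and $n=O(m^2)$ vertices. By Lemma~\ref{lem:good}, the extended graph $T(Q)$ has a one-sided layout if and only if the formula is satisfiable.

It remains to see that $\graph$ has no other corner assignment. Consider the center of the inner face at an outer edge of $Q$. It has exactly two neighbors in $\graph$, and they are adjacent. In any rectangular dual of $\graph$, its rectangle therefore has at least two sides on the bounding rectangle. These cannot be just two opposite sides, since the rectangle would then separate its two neighbors. So it contains a corner of the bounding rectangle. There are four such centers, and they determine the corner assignment up to symmetry.

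The two lower bounds follow because $n$ and $K$ are both $O(m^2)$.
\end{proof}

\section{Finding one-sided layouts in subexponential time}\label{sec:alg}

There are polynomially many corner assignments, and by (F2) we can treat each minimal separation component on its own. So throughout this section we fix an extended graph $E$ with at most $n$ inner vertices, at most $K$ vertices of degree four, and no nontrivial separating four-cycle.

We first turn the problem into a search for an orientation of a planar graph without sources and sinks, which gives the bound in terms of $n$. For the bound in terms of $K$, we describe the orientations by height functions and identify at most $K+1$ \emph{pins} at which directed paths may begin and end. All directed paths from one pin to another can be recovered from the names of the two pins. We show that $O(\sqrt K)$ such pairs are enough to cut the problem into independent parts with a constant fraction of the pins.

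\subsection{The medial graph}

Let $M$ be the plane graph with a \emph{node} for each inner edge of $E$ and an \emph{arc} for each angle between two inner edges. It is connected, and it has $O(n)$ nodes and maximum degree at most four. It has an inner face for each inner vertex of $E$ and for each junction. Its outer cycle passes through the nodes that represent edges at external vertices.

Given a labeling, direct each corner clockwise around its vertex and each flat angle counterclockwise. This identifies the labelings with the orientations of $M$ in which the outer cycle is clockwise, the face of each inner vertex has four clockwise arcs, and the face of each junction has one clockwise arc. We call these orientations \emph{admissible}.

\begin{lemma}\label{lem:medial}
The conflicts of a labeling are exactly the sources and sinks of its orientation of $M$.
\end{lemma}
\begin{proof}
A node on the outer cycle is neither a conflict, nor a source, nor a sink. Any other node $e$ has four arcs. Two consecutive ones both enter $e$ or both leave $e$ exactly when they run in opposite senses around their common face, that is, when one is a corner and the other is flat. So $e$ is a source or a sink exactly when corners and flat angles alternate around it. This is the definition of a conflict.
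\end{proof}

\begin{theorem}\label{thm:n}
One can find an area-universal rectangular dual of a proper graph, or report that none exists, in time $2^{O(\sqrt n)}$.
\end{theorem}
\begin{proof}
Choose a first arc on each inner face of $M$. The \emph{state} of an arc consists of its direction and, for each inner face containing it, a counter in $\{0,\dots,4\}$. The counter is meant to record the number of clockwise arcs on that face from the first arc up to this one. Correctness of the counters, admissibility, and the absence of sources and sinks are all expressed by conditions on the states of the arcs at a single node.

A planar graph with $N$ nodes has a set of $O(\sqrt N)$ nodes, computable in linear time, whose removal leaves components with at most $2N/3$ nodes~\cite{LT}. Try all states for the arcs at these nodes, check the conditions there, and solve the components recursively with these states fixed. Degrees and the number of states are bounded, so the time satisfies $t(N)\le 2^{O(\sqrt N)}t(2N/3)$. Hence $t(N)=2^{O(\sqrt N)}$.
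\end{proof}

\subsection{Heights and pins}

We use the standard description of orientations by heights~\cite{Propp,Felsner}. Let $O$ be an admissible orientation. A \emph{height function} for $O$ is an integer function $h$ on the nodes such that $h(x)-h(y)\in\{0,1\}$ for every arc $x\to y$ of $O$. Let $O_h$ be obtained by reversing the arcs on which this difference is one. Then
\begin{equation}\label{eq:mono}
\text{$h$ never increases along an arc of $O$, and never decreases along an arc of $O_h$.}
\end{equation}
The orientations $O_h$ are exactly the admissible ones. Indeed, reversing a set of arcs preserves the number of clockwise arcs on every inner face exactly when the indicator of the set has signed sum zero around every inner face. This means that the indicator is the difference of a function on the nodes. By~\eqref{eq:mono}, no arc of a directed cycle is reversed, so the outer cycle stays clockwise.

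An \emph{instance} $I=(O,\cl,P)$ consists of an admissible orientation $O$, a partition $\cl$ of the nodes into connected \emph{clusters}, and a nonempty set $P\subseteq\cl$ of \emph{pins}. We require that the digraph $O/\cl$, obtained by contracting the clusters and deleting loops, be acyclic. If $h$ is constant on each cluster, then $O_h/\cl$ is acyclic as well, by~\eqref{eq:mono}. Such an orientation $O_h$ is a \emph{solution} of $I$ if all sources and sinks of $O_h/\cl$ are pins.

\begin{lemma}\label{lem:initial}
In polynomial time one can construct an instance with at most $K+1$ pins whose solutions are exactly the admissible orientations of $M$ without sources and sinks.
\end{lemma}
\begin{proof}
Take any admissible orientation $O$. Let the clusters be its strongly connected components, and let the pins be the clusters with more than one node. By~\eqref{eq:mono}, every height function is constant on each cluster. In particular, a node in a pin is never a source or a sink. So the solutions are as claimed.

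One pin $R$ contains the outer cycle. Two edges of $E$ that form an angle have different colors exactly when the angle is a corner, and the edges at external vertices have fixed colors. So an edge $e$ has different colors in $O$ and $O_h$ exactly when $h(e)-h(R)$ is odd. It follows that the edges in one cluster always change color together.

Let $C\ne R$ be a pin. If $C$ is not reachable from $R$, let $h$ be the indicator of the nodes not reachable from $R$. Otherwise $R$ is not reachable from $C$, and we let $h$ be the indicator of the nodes from which $R$ is reachable. In both cases $h$ is a height function with $|h(C)-h(R)|=1$. Hence some step in (F3) recolors all of $C$, and so $C$ lies among the four edges at an inner vertex of degree four. These four nodes form a directed cycle, so they are all of $C$. Thus there are at most $K$ pins other than $R$.
\end{proof}

\subsection{Merging and splitting}

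Our first operation imposes the condition that there be a directed path from a pin $A$ to another pin $B$. Such pairs of pins play the role of the stretched pairs of~\cite{EMSV}.

For a cluster $X$, let $d(X)$ be the least number of arcs traversed backward on a walk from $A$ to $X$ in $O/\cl$. Then $d$ is a height function, and every optimal walk is directed in $O'=O_d$. Replacing $O$ by $O'$ does not change the solutions, since $h\mapsto h-d$ is a bijection between their height functions and $O_h=O'_{h-d}$.

Let $S$ be the union of all clusters on directed paths from $A$ to $B$ in $O'/\cl$. To \emph{merge} the ordered pair $(A,B)$, replace $O$ by $O'$ and replace the clusters in $S$ by the single pin $S$. The set $S$ is connected. Contracting it creates no directed cycle, because any directed path with both ends in $S$ extends to a directed path from $A$ to $B$. So the result is an instance $I_{AB}$ with fewer pins, and it can be computed in polynomial time.

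\begin{lemma}\label{lem:merge}
The solutions of $I_{AB}$ are exactly the solutions $O^*$ of $I$ for which $O^*/\cl$ has a directed path from $A$ to $B$. For such a solution, all these paths lie in $S$.
\end{lemma}
\begin{proof}
Let $O^*=O'_g$, where $g$ is constant on the clusters of $\cl$. Suppose that $O^*/\cl$ has a directed path from $A$ to $B$. Since $O'/\cl$ also has one, \eqref{eq:mono} gives $g(A)=g(B)$, and $g$ is constant on all such paths in both digraphs. The two digraphs therefore have the same directed paths from $A$ to $B$, and $g$ is constant on $S$. Conversely, if $g$ is constant on $S$, then the paths of $O'/\cl$ from $A$ to $B$ remain directed in $O^*/\cl$.

In this situation no cluster in $S$, other than the pins $A$ and $B$, is a source or a sink of $O^*/\cl$. Contracting $S$ does not affect whether a cluster outside $S$ is a source or a sink. So $O^*$ solves $I$ if and only if it solves $I_{AB}$.
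\end{proof}

For the second operation, let $A$ be a pin and let $C_1,\dots,C_r$ be the connected components of $(O/\cl)-A$, ignoring directions. To \emph{split} at $A$, form the instances $I_1,\dots,I_r$, where $I_j$ is obtained by absorbing all components other than $C_j$ into the pin $A$. Its contracted digraph is the subgraph of $O/\cl$ induced by $A$ and $C_j$, and so is acyclic.

\begin{lemma}\label{lem:split}
The instance $I$ has a solution if and only if every $I_j$ has one. Solutions of the $I_j$ can be combined in polynomial time.
\end{lemma}
\begin{proof}
Normalize all height functions to be zero on $A$. No arc joins two different components, and $A$ is allowed to be a source or a sink. So the conditions on the heights in different components are independent, and those in $C_j$ are exactly the conditions of $I_j$.
\end{proof}

\subsection{Separators made of few directed paths}

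We look for a separator in the unknown solution, following the approach that Marx and Pilipczuk~\cite{MP} use for Voronoi diagrams in planar graphs. Our separator must be connected, so that merging can turn it into one pin. We use Miller's theorem~\cite{Miller}: a simple plane triangulation with $N$ vertices and nonnegative vertex weights has a cycle of length $O(\sqrt N)$ with at most two thirds of the weight strictly on either side. We need a version for multigraphs.

\begin{lemma}\label{lem:miller}
Let $\Gamma$ be a connected plane multigraph, possibly with loops, that has $k\ge3$ vertices and in which every face has length at most three. Then $\Gamma$ has a connected subgraph $X$ with $O(\sqrt k)$ edges such that the interior of each face of $X$ contains at most $2k/3$ vertices of $\Gamma$.
\end{lemma}
\begin{proof}
While there is a face of length at most two, delete one of its edges. Since $k\ge3$, that edge lies on two different faces. So the graph stays connected, and the merged face has length at most three. In the end all faces have length three, and there are $3k-6$ edges.

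The second barycentric subdivision of this map on the sphere is a simple triangulation with $O(k)$ vertices. Give weight one to the original vertices and zero to the others, and let $Z$ be the cycle from Miller's theorem. For each edge of $Z$ choose one face of the map whose closure contains it. Let $X$ be the union of the boundaries of the chosen faces. It has $O(\sqrt k)$ edges. It is connected, because the faces chosen for consecutive edges of $Z$ are equal or have intersecting boundaries. A face of $X$ is either a chosen face, which contains no vertex of $\Gamma$, or is disjoint from $Z$ and so lies on one side of it.
\end{proof}

A \emph{run} is a directed path, traversed either forward or backward.

\begin{lemma}\label{lem:walk}
Let $O^*$ be a solution of an instance with $k\ge3$ pins, and let $D=O^*/\cl$. Then $D$ has a walk $W$ that starts at a pin and is a concatenation of $O(\sqrt k)$ runs, such that each component left after deleting the clusters on $W$ contains at most $2k/3$ pins.
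\end{lemma}
\begin{proof}
Triangulate all faces of $M$ by adding chords, allowing parallel edges, and call the result $M^+$. In $O^*$ the outer cycle is directed, and every inner face has at most four clockwise arcs. So the ends of any edge of $M^+$ are joined in $M$ by a walk with at most nine runs. The same is then true of their clusters in $D$.

For each cluster that is not a pin, select one outgoing arc. Since $D$ is acyclic, the selected arcs lead from the cluster of any node $x$ to a pin, along a directed path $\pi(x)$. The selected arcs, together with a spanning tree of each cluster, form a spanning forest of $M$ with $k$ trees, each containing one pin. Contract these trees in $M^+$, keeping all loops and parallel edges. We obtain a plane multigraph $\Gamma$ whose vertices correspond to the pins and whose faces have length at most three. Let $X$ be the subgraph given by Lemma~\ref{lem:miller}.

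An edge of $X$ is an edge $xy$ of $M^+$. Associate with it the walk in $D$ that follows $\pi(x)$ backward, goes from the cluster of $x$ to that of $y$ in at most nine runs, and follows $\pi(y)$ forward. Concatenate these walks along a tour that traverses each edge of $X$ twice. This gives a walk $W$ with $O(\sqrt k)$ runs.

The pins that are vertices of $X$ lie on $W$. Two pins in different faces of $X$ are separated in $\Gamma$ by a cycle of $X$, possibly a loop. Undoing the contraction turns it into a cycle of $M^+$ that separates the same two pins and consists of edges of $X$ and tree paths between their ends. A tree path from $x$ to $x'$ visits only clusters on $\pi(x)$ or $\pi(x')$. So all nodes of this cycle belong to clusters on $W$, and every path in $M$ between the two pins meets such a cluster. Since clusters are connected, the two pins lie in different components of $D-W$. Hence the pins of one component lie in one face of $X$.
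\end{proof}

\begin{lemma}\label{lem:sequence}
There is a constant $c$ with the following property. If an instance with $k\ge3$ pins has a solution, then some sequence of at most $c\sqrt k$ merges produces an instance that has a solution and has a pin whose removal leaves at most $2k/3$ pins in each component.
\end{lemma}
\begin{proof}
Take a solution $O^*$ and the walk $W$ of Lemma~\ref{lem:walk}, and let $A$ be the pin where $W$ starts. We process the runs of $W$ in order. We maintain that $O^*$ solves the current instance, that the pin $A$ contains all runs processed so far, and that all other clusters are clusters of the original instance.

The next run starts in $A$. If it lies within $A$, there is nothing to do. Otherwise, suppose that it is traversed forward. Its image under the current contraction of $O^*$ is a directed path leaving $A$. Extend this path to a sink $B$. Then $B$ is a pin, and $B\ne A$ by acyclicity. Merge $(A,B)$ and call the new pin $A$. By Lemma~\ref{lem:merge}, $O^*$ is still a solution and the new pin contains the run. If the run is traversed backward, extend it to a source $B$ and merge $(B,A)$.

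At the end $A$ contains $W$, and the claim follows from Lemma~\ref{lem:walk}.
\end{proof}

\subsection{The algorithm}

The following procedure solves an instance with $k$ pins.

\begin{quotation}
\noindent
If $k=1$, return $O$ if there is only one cluster, and report failure otherwise.

If $2\le k\le5$, solve $I_{AB}$ recursively for every ordered pair of distinct pins. Return any solution found, and report failure if there is none.

If $k\ge6$, try every sequence of at most $c\sqrt k$ merges. In each resulting instance, try every pin $A$ whose removal leaves between $1$ and $2k/3$ pins in each component. Split at $A$ and solve the parts recursively. If all parts have solutions, combine them and return the result. If no choice succeeds, report failure.
\end{quotation}

\begin{theorem}\label{thm:K}
One can find an area-universal rectangular dual of a proper graph, or report that none exists, in time $2^{O(\sqrt K\log K)}n^{O(1)}$.
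\end{theorem}
\begin{proof}
Apply the procedure to the instance of Lemma~\ref{lem:initial}. By Lemmas~\ref{lem:merge} and~\ref{lem:split}, everything it returns is a solution. By Lemmas~\ref{lem:conflict} and~\ref{lem:medial}, the solutions describe exactly the one-sided layouts of $E$.

Suppose that an instance has a solution. A connected acyclic digraph with at least two vertices has a directed path from a source to a different sink. So if $k=1$ there is only one cluster, and if $k\ge2$ some $I_{AB}$ has a solution. This justifies the first two cases. It also shows, with Lemma~\ref{lem:split}, that splitting a solvable instance leaves no component without a pin. For $k\ge6$, the choice provided by Lemma~\ref{lem:sequence} is therefore among those tried, and it succeeds by induction.

For $k\ge6$ there are $k^{O(\sqrt k)}$ choices. Each takes polynomial time and leads to at most $k$ recursive calls, on instances with at most $2k/3+1\le5k/6$ pins. The logarithm of the total number of calls and choices is thus
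\[
O\Bigl(\sum_{i\ge0}\sqrt{(5/6)^ik}\,\log k\Bigr)=O(\sqrt k\log k).
\]
Initially $k\le K+1$. Trying all corner assignments and all minimal separation components adds a polynomial factor.
\end{proof}

\section{Conclusions and open problems}

We showed that recognizing the dual graphs of area-universal layouts is NP-complete, and that under ETH the best possible running time is $2^{\Theta(\sqrt n)}$. We also reduced the dependence on the parameter $K$ from $2^{O(K^2)}$ to $2^{O(\sqrt K\log K)}$. As a consequence, the problem is solvable in polynomial time whenever $K=O((\log n/\log\log n)^2)$, where the earlier bound required $K=O(\sqrt{\log n})$.

Our bounds in terms of $K$ do not quite meet. The logarithm is the cost of naming the $O(\sqrt K)$ pins on a separator that depends on the solution. Is there an algorithm with running time $2^{O(\sqrt K)}n^{O(1)}$? We also made no attempt to minimize the degree in Theorem~\ref{thm:hard}, and it would be interesting to know the smallest maximum degree for which the problem is hard. Finally, our reduction does not settle the other question of~\cite{EMSV}, on finding a layout with a given dual graph for one given assignment of areas.

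{\small\raggedright
}

\end{document}
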